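\documentclass[11pt,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\sW}{\mathsf W}
\newcommand{\sH}{\mathsf H}
\newcommand{\sL}{\mathsf L}
\newcommand{\hH}{\widehat{\mathsf H}}
\newcommand{\hL}{\widehat{\mathsf L}}
\newcommand{\hG}{\widehat\Gamma}
\newcommand{\A}{\mathscr A}
\newcommand{\Ss}{\mathscr S}
\newcommand{\F}{\mathscr F}
\newcommand{\Pp}{\mathscr P}
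\newcommand{\Ppa}{\mathscr P^{\mathrm{pa}}}
\newcommand{\Cyl}{\widehat{\mathcal A}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\bX}{\mathbf X}
\newcommand{\bs}{\mathbf s}
\newcommand{\bT}{\mathbf T}
\newcommand{\ta}{\tau_{\mathrm a}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\smallskip\emph{#1}.\ }

\begin{document}

\title[Massive systems, finite products, Dean--Kawasaki]
{Free Massive Systems, Finite Products,\\ and the Dean--Kawasaki Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of L.~Dello Schiavo's theorem on the empirical measure
of a free massive particle system. This measure-valued process is
\begin{enumerate}[$(1)$]
\item a Hunt process properly associated with a quasi-regular Dirichlet form,
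with explicit ergodic decomposition and with a generator essentially
self-adjoint on cylinder functions;
\item the unique solution to the martingale problem for that generator;
\item for diffusive noise, the unique solution to the Dean--Kawasaki equation
with singular drift.
\end{enumerate}
The proof needs neither ultracontractivity nor a spectral gap, and it allows
equal masses. Under the original hypotheses it gives uniqueness from every
purely atomic initial datum, with no Markov or stationarity requirement on
the solution.
\end{abstract}

\maketitle

\section*{Preface}
A probability measure has at most $m$ atoms of mass at least $1/m$. For this
reason, the polynomial cylinder functions of~\cite{DS24} are exactly the
linear combinations of the finite products
\[
e_g(\eta)=\prod_{x\text{ atom of }\eta}\bigl(1+g(\eta\{x\},x)\bigr),
\]
where $g$ vanishes for small masses. Since the particles are independent, the
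semigroup acts on such a product one factor at a time. The generator, its
essential self-adjointness, the invariant sets and all uniqueness statements
follow from this one formula. The path properties are read off from the
particles themselves.

\section{Introduction}

\subsection{Free massive systems}
We work throughout under the following assumption.

\begin{assumption}[Setting]\label{a:setting}
$M$ is a locally compact second-countable Hausdorff space, and $\nu$ is an
atomless Borel probability measure with full support. The noise $\sW$ is an
irreducible $\nu$-symmetric Hunt process on $M$ with infinite lifetime. Its
semigroup $\sH_\bullet$ maps $C_b(M)$ to itself, and for $t>0$ all its
transition kernels are absolutely continuous with respect to~$\nu$.
\end{assumption}

Take masses $s_i>0$, $i\le N\le\infty$, with $\sum_i s_i=1$, and independent
copies $\sW^i$ of $\sW$ started at points $x_i$. The \emph{free massive
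system} and its \emph{measure representation} are
\begin{equation}\label{e:mu}
X^i_t:=\sW^i_{t/s_i},\qquad \mu_t:=\sum_i s_i\,\delta_{X^i_t}.
\end{equation}

\subsection{The measure representation}
Let $\Pp$ be the space of Borel probability measures on $M$, and $\Ppa$ the
subset of purely atomic ones. We write $\eta_x:=\eta\{x\}$, and $x\in\eta$ if
$\eta_x>0$. To start $\mu_\bullet$ at $\eta\in\Ppa$, we let $(x_i)$ enumerate
the atoms of $\eta$ without repetition and put $s_i=\eta_{x_i}$. The law of
$\mu_\bullet$ does not depend on the enumeration. We set
$\cH_tu(\eta):=\EE_\eta[u(\mu_t)]$.

Let $\bT:=\{s_1\ge s_2\ge\dots\ge0:\sum_is_i=1\}$, and let
$\bs\colon\Ppa\to\bT$ list the masses of a measure. Fix \emph{any} Borel
probability measure $\pi$ on $\bT$, and let $\cQ$ be the law of
$\sum_is_i\delta_{x_i}$ under $\pi\otimes\nu^{\otimes\infty}$.

The \emph{weak atomic topology} $\ta$ of S.N.~Ethier and T.G.~Kurtz is the
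coarsest topology for which both $\eta$ and
$\eta^*:=\sum_{x\in\eta}\eta_x^2\delta_x$ depend narrowly continuously on
$\eta$; see~\cite[Lem.~2.2]{EK94}.

\begin{assumption}[No collisions]\label{a:nc}
For all $a,b>0$, independent copies $\sW,\sW'$ started at distinct points
satisfy, almost surely, $\sW_{at}\ne\sW'_{bt}$ for all $t\ge0$.
\end{assumption}

Let $\sL$ be the generator of $\sH_\bullet$ on $L^2(\nu)$.

\begin{assumption}[Test functions]\label{a:core}
$\A\subset C_b(M)$ is an algebra whose uniform closure contains $C_0(M)$. It
is an operator core for $\sL$, and $\sL\A\subset C_b(M)$.
\end{assumption}

We call $\A$ a \emph{Feller core} if, in addition, $\sH_\bullet$ is a Feller
semigroup on $C_0(M)$ and $\A$ is a core for its generator there. We set
$\Gamma(f,h):=\sL(fh)-f\sL h-h\sL f$ and $\Gamma f:=\Gamma(f,f)$.

\subsubsection{Cylinder functions}
Regard the atoms of $\eta\in\Pp$ as a point configuration
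\[
\widehat\eta:=\sum_{x\in\eta}\delta_{(\eta_x,x)}\qquad\text{on }(0,1]\times M .
\]
Let $\Ss:=C_c((0,1])\otimes\A$ be the algebraic tensor product, and let $\Cyl$
be the unital algebra generated by the functions
$\eta\mapsto\pair g{\widehat\eta}=\sum_{x\in\eta}g(\eta_x,x)$ with $g\in\Ss$.
This is the algebra $\Cyl_0$ of~\cite[Dfn.~3.7]{DS24}; see also
Remark~\ref{r:R}.

Let $u\in\Cyl$ and $x\in\eta$. Away from the other atoms of $\eta$, the
function $z\mapsto u(\eta+\eta_x\delta_z-\eta_x\delta_x)$ agrees with a unique
element $u^{\eta,x}$ of $\A+\R$, which is constant for all but finitely many
$x$. Define
\begin{equation}\label{e:L}
\cL u(\eta):=\sum_{x\in\eta}\frac{\sL u^{\eta,x}(x)}{\eta_x},\qquad
\cG(u,v)(\eta):=\sum_{x\in\eta}\frac{\Gamma(u^{\eta,x},v^{\eta,x})(x)}{\eta_x}.
\end{equation}
Then $\cG(u,v)=\cL(uv)-u\cL v-v\cL u$.

A progressively measurable $\Pp$-valued process $\rho_\bullet$ \emph{solves
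the martingale problem} if
\[
M^u_t:=u(\rho_t)-u(\rho_0)-\int_0^t\cL u(\rho_a)\dd a
\]
is a martingale for all $u\in\Cyl$. Following~\cite{DSS26}, we call
$\rho_\bullet$ \emph{admissible} if the laws of $\rho_t$ have $\cQ$-densities
bounded in $L^2(\cQ)$, locally uniformly in $t$.

\subsubsection{Main results I: form, generator, ergodic decomposition}
The next statement contains~\cite[Thm.~1.4]{DS24}.

\begin{theorem}\label{t:main}
The process $\mu_\bullet$ is a $\cQ$-symmetric Markov process on $\Ppa$, and
$\cH_\bullet$ is the semigroup of a recurrent Dirichlet form $\cE$ on
$L^2(\cQ)$.
\begin{enumerate}[$(i)$,leftmargin=2.2em]
\item\label{i:erg} Up to null sets, $C\mapsto\bs^{-1}(C)$ is a bijection from
the Borel subsets of $(\bT,\pi)$ onto the invariant sets. In particular,
$\mu_\bullet$ is ergodic if and only if $\pi$ is a Dirac mass.
\end{enumerate}
Under Assumption~\ref{a:nc}:
\begin{enumerate}[$(i)$,leftmargin=2.2em,start=2]
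\item\label{i:hunt} $\mu_\bullet$ is a Hunt process on $(\Ppa,\ta)$, the form
$\cE$ is $\ta$-quasi-regular, and the two are properly associated;
\item\label{i:diff} $\mu_\bullet$ has continuous paths if and only if $\sW$ does.
\end{enumerate}
Under Assumption~\ref{a:core}:
\begin{enumerate}[$(i)$,leftmargin=2.2em,start=4]
\item\label{i:esa} $(\cL,\Cyl)$ is essentially self-adjoint on $L^2(\cQ)$, its
closure generates $\cE$, and $\cE(u,v)=\frac12\int\cG(u,v)\dd\cQ$ on $\Cyl$;
\item\label{i:ex} $\mu_\bullet$ solves the martingale problem from every
$\eta\in\Ppa$, and $M^u$ has predictable quadratic variation
$\int_0^t\cG(u,u)(\mu_a)\dd a$;
\item\label{i:uniq} let $\rho_\bullet$ be a solution with $\rho_0\in\Ppa$ a.s.
If $\rho_\bullet$ is admissible, or if $\A$ is a Feller core, then
$\rho_\bullet$ has the finite-dimensional distributions of $\mu_\bullet$
started with the law of $\rho_0$.
\end{enumerate}
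\end{theorem}

\subsection{The Dean--Kawasaki equation}
Suppose that $\sW$ is a diffusion. The Dean--Kawasaki equation with singular
drift, and the classical equation with parameter $n\in\mathbb N$, are
\begin{align}
\mathrm d\rho_t&=\mathsf{div}(\sqrt{\rho_t}\,\xi)
 +\sum_{x\in\rho_t}\sL'\delta_x\dd t,\label{e:sDK}\\
\mathrm d\rho_t&=\mathsf{div}(\sqrt{\rho_t}\,\xi)+n\,\sL'\rho_t\dd t.\label{e:DK}
\end{align}
As in~\cite{KLR19,DS24}, they are understood as martingale problems. For a
function $g$ on $(0,1]\times M$, write $g_s:=g(s,\cdot)$ and
\[
(\hH_tg)_s:=\sH_{t/s}\,g_s,\qquad(\hL g)_s:=s^{-1}\sL g_s,\qquad
(\hG g)_s:=s^{-1}\Gamma g_s .
\]

\begin{definition}\label{d:DK}
Let $\rho_\bullet$ be an adapted, narrowly continuous, $\Pp$-valued process.
It \emph{solves}~\eqref{e:sDK} if, with $\gamma_t:=\widehat{\rho_t}$ and for
all $g\in\Ss$,
\begin{equation}\label{e:gamma}
\pair g{\gamma_t}-\int_0^t\pair{\hL g}{\gamma_a}\dd a
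\quad\text{is a martingale with bracket}\quad
\int_0^t\pair{\hG g}{\gamma_a}\dd a
\end{equation}
which has a continuous modification. It \emph{solves}~\eqref{e:DK} if the same
holds with $\gamma_t:=n\,\delta_{1/n}\otimes\rho_t$.
\end{definition}

The first condition is~\cite[Dfn.~4.4]{DS24}, together with the bracket that is
derived from the noise in~\cite[\S4.2.2]{DS24}. The bracket has to be part of
the definition; see Remark~\ref{r:bracket}. The second condition says that
$\rho_t(f)-n\int_0^t\rho_a(\sL f)\dd a$ is a martingale with bracket
$\int_0^t\rho_a(\Gamma f)\dd a$ for $f\in\A$. This is~\cite[Dfn.~4.1]{DS24}.

\subsubsection{Main results II: well-posedness}
The next statement is~\cite[Thm.~1.7]{DS24}, with uniqueness for each initial
datum.

\begin{theorem}\label{t:DK}
Let Assumptions~\ref{a:nc} and~\ref{a:core} hold, and let $\sW$ be a diffusion.
\begin{enumerate}[$(i)$,leftmargin=2.2em]
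\item\label{i:sDK} $\mu_\bullet$ solves~\eqref{e:sDK} from every
$\eta\in\Ppa$. Every solution to~\eqref{e:sDK} solves the martingale problem,
so that uniqueness in law holds as in Theorem~\ref{t:main}\ref{i:uniq}.
\item\label{i:DK} If $\A$ is a Feller core, then
$\frac1n\sum_{i\le n}\delta_{\sW^i_{nt}}$ is, in law, the unique solution
to~\eqref{e:DK} started at $\frac1n\sum_{i\le n}\delta_{x_i}$.
\end{enumerate}
\end{theorem}

The hypotheses of~\cite{DS24} imply ours, with $\A$ a Feller core; see
Lemma~\ref{l:nc} and Remark~\ref{r:hyp}. We do not revisit the results
of~\cite{DS24} on Cheeger energies and on interacting systems.

\subsection{Earlier work}
Both theorems are due to L.~Dello Schiavo~\cite{DS24}, who had treated
Brownian particles with Poisson--Dirichlet masses in~\cite{DS22}. The proof
in~\cite{DS24} constructs a Dirichlet form on $M^\infty$ from the
infinite-product heat kernels of~\cite{BS97} and a compactification. It then
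takes a direct integral over the masses, builds nests avoiding the diagonals,
moves the form to $\Pp$ by a quasi-homeomorphism, and obtains uniqueness
from~\cite{AR95}. None of these steps is needed below. The only substantial
input from Dirichlet-form theory is the textbook Theorem~\ref{t:MR}.

Our tools have a history.
\begin{itemize}[leftmargin=1.5em]
\item The action of a free semigroup on the products $\prod(1+g)$, and its use
for essential self-adjointness, go back to S.~Albeverio, Yu.G.~Kondratiev, and
M.~R\"ockner~\cite{AKR98} for Poisson measures; see also~\cite[Prop.~2.1]{KLR03}.
The passage from $\eta$ to $\widehat\eta$ is used in~\cite{KLV15}.
\item The closest work is that of Dello Schiavo and G.E.~Sodini~\cite{DSS26}.
They use products over atoms to prove essential self-adjointness, and
uniqueness among admissible solutions, for the Gamma and Vershik diffusions
over closed manifolds. There the masses move, and a main task is to find a
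semigroup-invariant class of functions $g$.
\item The logarithmic substitution in \S\ref{s:spde} is the Laplace duality of
V.~Konarovskyi, T.~Lehmann, and M.-K.~von Renesse~\cite{KLR19}.
\item A pathwise approach to the particle system on the torus, building
on~\cite{DS22,DS24}, is taken by F.~Delarue, M.~Martini, and Sodini~\cite{DMS25}.
\end{itemize}
What we add is that the core of~\cite{DS24} is \emph{already} spanned by such
products (Lemma~\ref{l:span}), and that they depend continuously on $g$ both
in $L^2$ and uniformly (Lemma~\ref{l:cont}). The uniform estimate yields
uniqueness from every starting point. Moreover, Definition~\ref{d:DK}
exhibits~\eqref{e:sDK} as the classical equation for $\widehat{\rho_t}$, so
that one computation serves both equations.

\section{Free massive systems: particle representation}

In this section the numbers $s_i>0$, $i\le N$, are arbitrary, and
$\bX:=(X^i)_{i\le N}$ is as in~\eqref{e:mu}.

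\begin{lemma}\label{l:hunt}
$\bX$ is a Hunt process on the Polish space $M^N$.
\end{lemma}

\begin{proof}
The argument is the usual one for Feller processes, cf.~\cite[\S I.9]{BG68}.
The process $\bX$ is Markov and c\`adl\`ag. Its semigroup $\mathbf H_\bullet$
preserves $C_b(M^N)$, because a countable product of narrowly continuous
probability kernels is narrowly continuous. Approximating stopping times from
above by discrete ones gives the strong Markov property for the usual
augmented filtration.

Let $T_k\uparrow T$ be bounded stopping times, and put $Y:=\lim_k\bX_{T_k}$.
For $f,h\in C_b(M^N)$,
\[
\EE\bigl[f(\bX_{T_k})\,h(\bX_{T_k+t})\bigr]
=\EE\bigl[f(\bX_{T_k})\,\mathbf H_th(\bX_{T_k})\bigr].
\]
Letting $k\to\infty$ and then $t\downarrow0$ gives
$\EE[f(Y)h(\bX_T)]=\EE[f(Y)h(Y)]$. Hence $Y=\bX_T$ a.s., which is
quasi-left-continuity.
\end{proof}

\begin{lemma}[Collisions]\label{l:nc}
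\leavevmode
\begin{enumerate}[$(i)$,leftmargin=2.2em]
\item\label{i:left} If $X^i$ and $X^j$ a.s.\ never coincide, then neither do
their left limits.
\item Assumption~\ref{a:nc} holds as soon as its conclusion holds for one pair
$(a,b)$ and $\nu^{\otimes2}$-a.e.\ pair of starting points. It is equivalent
to the condition \textup{(\textsc{qpp})} of~\cite[Ass.~3.16]{DS24}, namely that
the diagonal of $M^2$ has zero capacity for the product form.
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ Let $d$ metrize $M$, and let $T_k$ be the first time at which
$d(X^i,X^j)<1/k$. Put $T:=\lim_kT_k$. By quasi-left-continuity, $X^i_T=X^j_T$
a.s.\ on $\{T<\infty\}$. Thus $T=\infty$ a.s., and $d(X^i,X^j)$ is bounded
away from $0$ on bounded time intervals.

$(ii)$ The Dirichlet form of $(\sW_{at},\sW'_{bt})$ lies between $a\wedge b$
and $a\vee b$ times the product form. All these forms therefore have the same
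sets of zero capacity. By $(i)$ and Theorem~\ref{t:MR}\ref{i:polar},
(\textsc{qpp}) is then equivalent, for each single pair $(a,b)$, to the
absence of collisions from $\nu^{\otimes 2}$-a.e.\ starting point. In that
case, absolute continuity and the Markov property at time $\varepsilon>0$
exclude collisions in $[\varepsilon,\infty)$ from every starting point. Now
let $\varepsilon\downarrow0$.
\end{proof}

\section{Free massive systems: measure representation}

\subsection{Cylinder functions}
When Assumption~\ref{a:core} is not in force, we define $\Ss$ and $\Cyl$ with
$\A=C_0(M)$. A \emph{profile of order $m$} is a bounded Borel function on
$(0,1]\times M$ that vanishes for $s<1/m$. For such $g,h$ and for
$\eta\in\Pp$, set
\begin{gather*}
e_g(\eta):=\prod_{x\in\eta}\bigl(1+g(\eta_x,x)\bigr),\\
e_{g,h}(\eta):=\frac{\mathrm d}{\mathrm d\lambda}\Big|_{\lambda=0}e_{g+\lambda h}(\eta)
=\sum_{x\in\eta}h(\eta_x,x)\prod_{y\in\eta,\ y\ne x}\bigl(1+g(\eta_y,y)\bigr).
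\end{gather*}
At most $m$ factors differ from $1$, so $e_{g+\lambda h}$ is a polynomial of
degree at most $m$ in $\lambda$. By Lagrange interpolation, there are
constants $c_j$, depending only on $m$, such that
\begin{equation}\label{e:lagrange}
e_{g,h}=\sum_{j=0}^mc_j\,e_{g+jh}.
\end{equation}
By Newton's identities, $e_g$ is a polynomial in the power sums
$\pair{g^k}{\widehat\eta}$, $k\le m$. These are Borel functions of $\eta$,
since $(\eta,x)\mapsto\eta_x$ is upper semicontinuous. For the same reason,
$\Ppa$ is a Borel set and $\bs$ is a Borel map.

\begin{lemma}\label{l:span}
We have $\Cyl=\operatorname{span}\{e_g:g\in\Ss\}$. The integrals of these
functions against a finite measure on $\Pp$ determine the image of that
measure under the map $\eta\mapsto\eta^{\mathrm{pa}}$ taking the atomic part.
In particular, they determine finite measures on $\Ppa$, and $\Cyl$ is dense
in $L^2(\cQ)$.
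\end{lemma}

\begin{proof}
Since $\Ss$ is an algebra, Newton's identities give $e_g\in\Cyl$. Conversely,
the span is a unital algebra, because $e_0=1$ and $e_ge_h=e_{g+h+gh}$.
By~\eqref{e:lagrange} it contains $e_{0,h}(\eta)=\pair h{\widehat\eta}$.

Let $f\in C_0(M)$. Choose $f_k\in\A$ converging uniformly to $f$, and
$\varphi_k\in C_c((0,1])$ with $0\le\varphi_k(s)\uparrow s$. Then
$\pair{\varphi_k\otimes f_k}{\widehat\eta}\to\eta^{\mathrm{pa}}(f)$. Hence
$\eta^{\mathrm{pa}}$ is $\sigma(\Cyl)$-measurable, and the functional monotone
class theorem gives the remaining assertions.
\end{proof}

We use two norms in parallel. For functions on $M$, resp.\ on $\Pp$, let
$\|\cdot\|_2$ be the norm of $L^2(\nu)$, resp.\ of $L^2(\cQ)$, and let
$\|\cdot\|_\infty$ be the supremum over all points. For profiles, put
$\|g\|_p:=\sup_s\|g_s\|_p$.

\begin{lemma}\label{l:cont}
Let $p\in\{2,\infty\}$. On profiles of order $m$, the maps $g\mapsto e_g$ and
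$(g,h)\mapsto e_{g,h}$ are continuous for $\|\cdot\|_p$.
\end{lemma}

\begin{proof}
List the atoms $z_i=(s_i,x_i)$ by decreasing mass. Then
\[
e_g-e_h=\sum_{i\le m}(g-h)(z_i)\prod_{j<i}\bigl(1+g(z_j)\bigr)
\prod_{i<j\le m}\bigl(1+h(z_j)\bigr).
\]
Under $\cQ$ and given the masses, we may take the $x_i$ independent with law
$\nu$. So, for both values of $p$,
\[
\|e_g-e_h\|_p\le m\,(1+\|g\|_p+\|h\|_p)^m\,\|g-h\|_p .
\]
The claim for $e_{g,h}$ follows from~\eqref{e:lagrange}.
\end{proof}

\subsection{Analytic theory}

\begin{proposition}[Product formula]\label{p:prod}
For all profiles $g,h$ and all $t\ge0$,
\begin{equation}\label{e:prod}
\cH_te_g=e_{\hH_tg},\qquad\cH_te_{g,h}=e_{\hH_tg,\hH_th}
\qquad\text{everywhere on }\Ppa .
\end{equation}
\end{proposition}

\begin{proof}
For fixed $t>0$, the $X^i_t$ are independent with atomless laws, hence a.s.\
distinct. Thus $e_g(\mu_t)=\prod_i(1+g(s_i,X^i_t))$ a.s. The expectation of
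this finite product is $\prod_i(1+\sH_{t/s_i}g_{s_i}(x_i))$. The second
identity follows from~\eqref{e:lagrange}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}, opening assertion and~\ref{i:erg}]
By~\eqref{e:prod} and Lemma~\ref{l:span}, $\cH_t$ is a Borel kernel on $\Ppa$.
At a fixed time $t$, the $X^i_t$ a.s.\ enumerate the atoms of $\mu_t$ without
repetition. Hence $\mu_\bullet$ inherits the Markov property from $\bX$. For
given masses, $\bX$ is reversible for the product measure, so $\cH_t$ is
$\cQ$-symmetric.

For $g\in\Ss$ we have $e_{\hH_tg}\to e_g$ boundedly and pointwise as
$t\downarrow0$. So $\cH_\bullet$ is a strongly continuous symmetric Markov
semigroup on $L^2(\cQ)$, and it has a Dirichlet form $\cE$. This form is
recurrent, because $\cQ$ is finite and $\cH_t1=1$.

By irreducibility and the spectral theorem, $\sH_tf\to\nu(f)$ in $L^2(\nu)$ as
$t\to\infty$. Let $g\in\Ss$, and put $\bar g(s,x):=\nu(g_s)$. Since
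$t/s\ge t$, we have $\|\hH_tg-\bar g\|_2\to0$. By Lemma~\ref{l:cont},
$\cH_te_g\to e_{\bar g}$ in $L^2(\cQ)$, and the limit depends only on the
masses. By density, every $\cH_\bullet$-invariant element of $L^2(\cQ)$ is
a function of $\bs$. Conversely, functions of $\bs$ are invariant, because
$\bs(\mu_t)=\bs(\mu_0)$ a.s. Since $\bs$ has law $\pi$ under $\cQ$, this
proves~\ref{i:erg}.
\end{proof}

Until \S\ref{ss:paths}, let Assumption~\ref{a:core} hold. By~\eqref{e:L},
\[
\cL e_g=e_{g,\hL g},\qquad g\in\Ss .
\]
For $f\in\A$, the identity $\sH_rf=f+\int_0^r\sH_b\sL f\dd b$ holds a.e., and
hence everywhere, since both sides are continuous. Fix $g\in\Ss$ and put
\begin{equation}\label{e:uv}
u_r:=e_{\hH_rg},\qquad v_r:=e_{\hH_rg,\,\hH_r\hL g}.
\end{equation}
These functions are bounded uniformly in $r\ge0$. By the product rule
and~\eqref{e:prod},
\begin{equation}\label{e:ode}
u_r=u_0+\int_0^rv_b\dd b\ \text{ on }\Pp,\qquad
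u_r=\cH_re_g,\quad v_r=\cH_r\cL e_g\ \text{ on }\Ppa .
\end{equation}

\begin{lemma}[Approximation]\label{l:approx}
Let $p=2$, or let $p=\infty$ and $\A$ be a Feller core. For $g\in\Ss$ and
$r\ge0$, there are $g_k\in\Ss$, all of the same order, such that
$g_k\to\hH_rg$ and $\hL g_k\to\hH_r\hL g$ for $\|\cdot\|_p$. Consequently,
$e_{g_k}\to u_r$ and $\cL e_{g_k}\to v_r$ for $\|\cdot\|_p$.
\end{lemma}

\begin{proof}
By linearity we may take $g=\varphi\otimes f$, of order $m$. The curve
$s\mapsto\sH_{r/s}f$ is continuous from $[1/m,1]$ into the domain of the
generator on $L^2(\nu)$, resp.\ on $C_0(M)$, with the graph norm. Since $\A$
is dense in that domain, the curve is a uniform limit of piecewise linear
curves with vertices in $\A$. Multiply these by $\varphi(s)$ to obtain $g_k$.
The last assertion follows from Lemma~\ref{l:cont}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}\ref{i:esa} and~\ref{i:ex}]
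By~\eqref{e:ode} and Lemma~\ref{l:span}, every $u\in\Cyl$ satisfies
\[
\cH_tu=u+\int_0^t\cH_b\cL u\dd b\qquad\text{everywhere on }\Ppa .
\]
Hence the generator of $\cE$ extends $(\cL,\Cyl)$. By the Markov property,
$M^u$ is a martingale from every starting point. Applying this to $u$ and
$u^2$ gives the predictable quadratic variation, as usual. The formula for
$\cE$ follows from $\int\cL(uv)\dd\cQ=0$.

It remains to show that $(1-\cL)\Cyl$ is dense in $L^2(\cQ)$. Let $w$ be
orthogonal to it, and let $g\in\Ss$. By Lemma~\ref{l:approx}, $w$ is
orthogonal to $u_r-v_r$ for all $r$. By~\eqref{e:ode}, the bounded function
$y(r):=\int w\,u_r\dd\cQ$ solves $y'=y$, so it vanishes. Thus
$\int w\,e_g\dd\cQ=0$ for all $g\in\Ss$, and $w=0$.
\end{proof}

\subsection{The martingale problem}
We recall the standard duality argument, cf.~\cite[\S4.4]{EK86}.

\begin{lemma}\label{l:dual}
Let $\rho_\bullet$ be $\F_\bullet$-progressively measurable. Let $u_r,v_r$ be
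uniformly bounded, jointly measurable functions on its state space, with
$u_r=u_0+\int_0^rv_b\dd b$. Suppose that
$t\mapsto u_r(\rho_t)-\int_0^tv_r(\rho_a)\dd a$ is a martingale for each $r$.
Then
\[
\EE[u_0(\rho_{t+r})\mid\F_t]=u_r(\rho_t),\qquad r,t\ge0 .
\]
\end{lemma}

\begin{proof}
Fix $A\in\F_t$. The function $\Phi(a,b):=\EE[\mathbf 1_Au_b(\rho_{t+a})]$ is
Lipschitz, and both its partial derivatives equal
$\EE[\mathbf 1_Av_b(\rho_{t+a})]$ a.e. Hence $\Phi$ is a function of $a+b$,
and $\Phi(r,0)=\Phi(0,r)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}\ref{i:uniq}]
Take $p=\infty$ if $\A$ is a Feller core, and $p=2$ otherwise. In either case,
$\EE|w(\rho_t)|\le C\|w\|_p$ for bounded Borel $w$, locally uniformly in $t$.
So the martingale property passes from the functions $e_{g_k}$ of
Lemma~\ref{l:approx} to the limit, and Lemma~\ref{l:dual} applies
to~\eqref{e:uv}:
\begin{equation}\label{e:duality}
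\EE[e_g(\rho_{t+r})\mid\F_t]=e_{\hH_rg}(\rho_t),\qquad g\in\Ss .
\end{equation}
Take $t=0$. By~\eqref{e:prod} and Lemma~\ref{l:span}, the atomic part of
$\rho_r$ has the law of $\mu_r$. It therefore has mass $1$, so $\rho_r\in\Ppa$
a.s. The right-hand side of~\eqref{e:duality} now equals $\cH_re_g(\rho_t)$.
By Lemma~\ref{l:span}, $\rho_\bullet$ is a Markov process with semigroup
$\cH_\bullet$.
\end{proof}

\subsection{Path properties and quasi-regularity}\label{ss:paths}
The map $\eta\mapsto(\eta,\eta^*)$ is a Borel injection of $\Ppa$ into a
Polish space, and it induces $\ta$. By the Lusin--Souslin theorem,
$(\Ppa,\ta)$ is a metrizable Lusin space, and its Borel sets are those of the
narrow topology.

\begin{proof}[Proof of Theorem~\ref{t:main}\ref{i:hunt} and~\ref{i:diff}]
Fix a starting point, and hence the masses. Let $M^N_\circ\subset M^N$ consist
of the sequences with pairwise distinct entries. On $M^N_\circ$, the measure
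$\eta=\sum_is_i\delta_{x_i}$ satisfies $\eta^*=\sum_is_i^2\delta_{x_i}$. By
dominated convergence, the map $(x_i)_i\mapsto\eta$ is therefore
$\ta$-continuous on $M^N_\circ$.

By Assumption~\ref{a:nc} and Lemma~\ref{l:nc}\ref{i:left}, a.s.\ all $\bX_t$
and all $\bX_{t-}$ lie in $M^N_\circ$. Lemma~\ref{l:hunt} then shows that
$\mu_\bullet$ is $\ta$-c\`adl\`ag and quasi-left-continuous. At a finite
stopping time $T$, the sequence $\bX_T$ enumerates the atoms of $\mu_T$
without repetition. So the strong Markov property of $\bX$ gives
$\EE[u(\mu_{T+t})\mid\F_T]=\cH_tu(\mu_T)$ for bounded Borel $u$. Thus
$\mu_\bullet$, realized on its path space, is a Hunt process.
Theorem~\ref{t:MR}\ref{i:qr} completes the proof of~\ref{i:hunt}.

If $\sW$ is continuous, then so are $\bX$ and $\mu_\bullet$. Conversely, the
$X^j$ with $j\neq1$ have no fixed discontinuities and are independent of
$X^1$. Hence a.s.\ none of them jumps at any of the countably many jump times
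$t$ of $X^1$. At such a time,
$\mu_t-\mu_{t-}=s_1(\delta_{X^1_t}-\delta_{X^1_{t-}})\ne0$. So, if
$\mu_\bullet$ is continuous merely when started with law $\cQ$, then $\sW$ is
continuous from $\nu$-a.e.\ point. By absolute continuity and the Markov
property at small times, it is continuous from every point.
\end{proof}

\section{Free massive systems: spde theory}\label{s:spde}

Let $\sW$ be a diffusion. For $f\in\A$ and a polynomial $q$ with $q(0)=0$,
It\^o's formula for $f(\sW_t)$ gives the chain rules
\begin{equation}\label{e:chain}
\sL q(f)=q'(f)\,\sL f+\tfrac12q''(f)\,\Gamma f,\qquad
\Gamma q(f)=q'(f)^2\,\Gamma f .
\end{equation}
Both kinds of measures $\gamma$ in Definition~\ref{d:DK} give mass at most $m$
to $[1/m,1]\times M$. For such $\gamma$, and for profiles $g,h$ with
$\|g\|_\infty<1$, put
\[
e_g[\gamma]:=\exp\pair{\log(1+g)}\gamma,\qquad
e_{g,h}[\gamma]:=e_g[\gamma]\,\Bigl\langle\frac h{1+g},\gamma\Bigr\rangle .
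\]
For $\gamma=\widehat\eta$, these are $e_g(\eta)$ and $e_{g,h}(\eta)$. On
profiles of a fixed order, they depend continuously on $g$ and $h$ for
$\|\cdot\|_\infty$, uniformly in $\gamma$.

\begin{lemma}\label{l:ito}
Let $\gamma_\bullet$ be as in Definition~\ref{d:DK}. For $g\in\Ss$ with
$\|g\|_\infty<1$, the process
$e_g[\gamma_t]-\int_0^te_{g,\hL g}[\gamma_a]\dd a$ is a martingale.
\end{lemma}

\begin{proof}
For $h\in\Ss$, It\^o's formula and~\eqref{e:gamma} show that
\[
\exp\pair h{\gamma_t}-\int_0^t\exp\pair h{\gamma_a}\,
\pair{\hL h+\tfrac12\hG h}{\gamma_a}\dd a
\]
is a local martingale, up to modification. It is bounded on bounded time
intervals, so it is a martingale. Take $h=q_k(g)$, where $q_k$ is the $k$th
Taylor polynomial of $\log(1+\cdot)$. By~\eqref{e:chain},
\[
\hL h+\tfrac12\hG h=q_k'(g)\,\hL g+\tfrac12\bigl(q_k''+(q_k')^2\bigr)(g)\,\hG g .
\]
As $k\to\infty$, this converges uniformly to $\hL g/(1+g)$, while $h$
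converges uniformly to $\log(1+g)$. All these profiles have the order of $g$,
so we may pass to the limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:DK}]
\ref{i:sDK} For $u(\eta)=\pair g{\widehat\eta}$ we have
$\cL u(\eta)=\pair{\hL g}{\widehat\eta}$ and
$\cG(u,u)(\eta)=\pair{\hG g}{\widehat\eta}$. In the absence of collisions,
$u(\mu_t)=\sum_ig(s_i,X^i_t)$ is continuous in $t$. So $\mu_\bullet$
solves~\eqref{e:sDK}, by Theorem~\ref{t:main}\ref{i:ex}.

Conversely, let $\rho_\bullet$ solve~\eqref{e:sDK}, and let $g\in\Ss$. By
Lemma~\ref{l:ito}, $M^{e_{\lambda g}}$ is a martingale for small $\lambda$. It
is a polynomial in $\lambda$ of bounded degree, so it is a martingale for
$\lambda=1$ too. By Lemma~\ref{l:span}, $\rho_\bullet$ solves the martingale
problem.

\ref{i:DK} The stated process is a solution, since the martingales of the
independent particles have additive brackets. Let $\rho_\bullet$ be any
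solution, let $\gamma_t=n\,\delta_{1/n}\otimes\rho_t$, and let $g\in\Ss$ with
$\|g\|_\infty<1$. Note that $\|\hH_rg\|_\infty\le\|g\|_\infty$. Apply
Lemma~\ref{l:ito} to the $g_k$ of Lemma~\ref{l:approx}, with $p=\infty$, and
let $k\to\infty$. This verifies the hypotheses of Lemma~\ref{l:dual} for
$u_r=e_{\hH_rg}[\,\cdot\,]$ and $v_r=e_{\hH_rg,\hH_r\hL g}[\,\cdot\,]$. With
$f=g_{1/n}$, we obtain
\[
\EE\Bigl[\exp\bigl(n\,\rho_{t+r}(\log(1+f))\bigr)\Bigm|\F_t\Bigr]
=\exp\bigl(n\,\rho_t(\log(1+\sH_{nr}f))\bigr).
\]
By density, this holds for all $f\in C_0(M)$ with $\|f\|_\infty<1$. The law of
a random probability measure is determined by its Laplace functional near $0$.
By induction on the number of times, the finite-dimensional distributions of
$\rho_\bullet$ are thus determined by the law of $\rho_0$.
\end{proof}

\begin{remark}[The bracket is needed]\label{r:bracket}
Definition~4.4 of~\cite{DS24} does not list the bracket, although the proof of
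Theorem~4.7 there uses it. Without it, uniqueness fails. On the flat torus of
dimension $d\ge2$, take pairwise distinct masses and a \emph{single} Brownian
motion $B$ with generator $\Delta$, and put $Y^i_t:=x_i+s_i^{-1/2}B_t$. These
particles never collide, and $Y^i$ has generator $s_i^{-1}\Delta$. So
$\sum_is_i\delta_{Y^i_t}$ is a $\cQ$-reversible Markov process for which all
the processes in~\eqref{e:gamma} are martingales. Its particles are not
independent, so its law differs from that of $\mu_\bullet$.
\end{remark}

\appendix
\section{Dirichlet forms and Markov processes}

We use the terminology of~\cite{MR92}, and the following general results from
that book.

\begin{theorem}\label{t:MR}
Let $\mathsf m$ be a Borel probability measure on a metrizable Lusin space.
Consider an $\mathsf m$-symmetric special standard process on this space, for
instance a Hunt process, with infinite lifetime and Dirichlet form $\cE$.
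\begin{enumerate}[$(a)$,leftmargin=2.2em]
\item\label{i:qr} $\cE$ is quasi-regular, and the process is properly
associated with it \cite[Thms.~IV.1.15 and~IV.5.1]{MR92}.
\item\label{i:polar} A closed set has zero capacity if and only if, when
started with law $\mathsf m$, the process and its left limits a.s.\ avoid it
\cite[Thm.~IV.5.29(i)]{MR92}.
\item\label{i:equiv} Any two such processes with the same form are
$\mathsf m$-equivalent \cite[Thm.~IV.6.4]{MR92}.
\end{enumerate}
\end{theorem}

\section{Comparison of formulations}

The remarks below are not used in the proofs. They check that the statements
of~\cite{DS24} are covered.

\begin{remark}[Hypotheses]\label{r:hyp}
The bounded continuous transition densities of~\cite[Ass.~1.1]{DS24} give
Assumption~\ref{a:setting} directly. In the detailed
version~\cite[Ass.~2.18]{DS24}, the semigroup is conservative, irreducible and
ultracontractive, and $\A$ is a dense subalgebra of $C_0(M)$ invariant under
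$\sL$ and $\sH_\bullet$. Then $\|\sH_tf-f\|_\infty\le t\|\sL f\|_\infty$ on
$\A$, so $\sH_\bullet$ is a Feller semigroup. A dense invariant subspace of
the domain is a core~\cite[Prop.~1.3.3]{EK86}, so $\A$ is a core both on
$C_0(M)$ and on $L^2(\nu)$.

Ultracontractivity gives $|\sH_tf(x)|\le c(t)\|f\|_{L^1(\nu)}$ for
$f\in C_0(M)$ and all $x$, whence the absolute continuity of all kernels. It
also gives $\sH_tf\to\nu(f)$ uniformly as $t\to\infty$. For $\nu(f)>0$ this
forces $M$ to be compact, so $C_b(M)=C_0(M)$. Thus
Assumptions~\ref{a:setting} and~\ref{a:core} hold for the Feller version of
$\sW$, and $\A$ is a Feller core.

Our three assumptions also hold, with $\A=C_c^\infty$, on every connected
complete weighted manifold of dimension $d\ge2$ and total measure $1$. This
includes the Ornstein--Uhlenbeck noise on $\R^d$, which is not ultracontractive.
\end{remark}

\begin{remark}[Uniqueness classes]
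For admissible processes, Theorem~\ref{t:main}\ref{i:esa} shows that the
martingale problems for $\Cyl$ and for the whole domain of the generator are
equivalent. Uniqueness for the latter does not need Assumption~\ref{a:core}.
Indeed, put $w_\alpha:=\int_0^\infty\alpha e^{-\alpha b}\,\cH_be_g\dd b$, apply
Lemma~\ref{l:dual} to $u_r=\cH_rw_\alpha$ and
$v_r=\alpha\cH_r(w_\alpha-e_g)$, and let $\alpha\to\infty$ to
obtain~\eqref{e:duality}.

In~\cite[Thm.~3.24, Cor.~4.8]{DS24}, the competing solutions are special
standard processes for which $\cQ$ is sub-invariant, started with a law
equivalent to $\cQ$. After reweighting at time $0$, such a process starts with
law $\cQ$ and is admissible. By Theorem~\ref{t:main}\ref{i:uniq} its form is
$\cE$, and by Theorem~\ref{t:MR}\ref{i:equiv} it is $\cQ$-equivalent to
$\mu_\bullet$.
\end{remark}

\begin{remark}[Functions of the mass]\label{r:R}
In~\cite{DS24}, cylinder functions are generated by the profiles
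$s\varphi(s)f(x)$, where $\varphi$ ranges in an auxiliary algebra
$\mathscr R_0$ of bounded Borel functions vanishing near $0$. We took
$\mathscr R_0=C_c((0,1])$. Any $\mathscr R_0$ whose uniform closure contains
$C_0((0,1])$ gives the same results.

Indeed, our existence statements do not use continuity in $s$. For essential
self-adjointness and uniqueness, let $\varphi\in C_c((0,1])$, and choose
$\psi\in\mathscr R_0$ with $\psi\ge\frac12$ on the support of $\varphi$. The
function $\varphi/(\psi\vee\frac12)$ is a uniform limit of some
$\varphi_k\in\mathscr R_0$. So $\psi\varphi_k\to\varphi$ uniformly, and all
these functions vanish on a common neighborhood of $0$. Along such
approximations, $u$, $\cL u$ and the terms in~\eqref{e:gamma} converge
uniformly.
\end{remark}

\end{document}
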